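\documentclass[pra,aps,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{A sharp bound on the ``pile up'' effect in tunnelling of cat states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle which reaches a one-dimensional barrier in a superposition of wave packets, separated in time by at least $\tau$. It is proved that their interference cannot change the tunnelling probability by more than $4\tau_L\tau_R/[(\tau_L+\tau_R)\tau]$, apart from an explicit remainder due to the packets' tails. Here $\tau_L$ and $\tau_R$ are the mean Wigner-Smith times for incidence from the left and from the right. The bound holds for a barrier of any shape, for any number of packets, and for pure and mixed states. Resonance barriers are constructed which approach it for every ratio $\tau_L/\tau_R$. For two packets we also obtain a sharp bound on the area under the envelope of the interference fringes.
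\end{abstract}
\maketitle

\section{Introduction}

Wave packets which arrive at a scatterer one after another can still interfere, if the scatterer holds the earlier ones until the later ones come. For identical particles this ``pile up'' modifies the counting statistics \cite{SB,SSB} (see \cite{HLB} for earlier work on exchange effects). Sokolovski \cite{S} showed that it also affects a single particle prepared in a ``cat'' state, i.e., in a superposition of well separated packets. The tunnelling probability $P^T$ then differs from its value $P^T_{ind}$ for independent packets. He found no such effect for a rectangular barrier, and evaluated it for resonance barriers in the Breit-Wigner approximation. He also proposed using $\delta P^T=P^T-P^T_{ind}$ as a rough sign that the particle stays in the barrier for a time comparable to the packets' spacing. This leaves open which time is being probed, and how long it must be to produce a given $\delta P^T$ in an unknown barrier.

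General inequalities for scattering times go back to Wigner \cite{Wigner}. In circuit theory, the sensitivity of a lossless filter is limited by its stored energy and group delay \cite{KK,HW}. Recently, Han \cite{Han} derived sharp bounds on Smith's lifetime matrix \cite{Smith} in terms of the transmission at a given energy and the size of the scatterer. These relations are local in energy, whereas a cat state samples the transmission coefficient across its whole spectrum. To our knowledge, the largest pile up effect compatible with a given delay has not been determined.

In this paper we prove that, for packets separated by at least $\tau$,
\begin{equation}\label{main}
|\delta P^T|\le \frac{4\tau_*}{\tau}+7\varepsilon,
\qquad
\tau_*\equiv\frac{\tau_L\tau_R}{\tau_L+\tau_R}.
\end{equation}
Here $\tau_L$ and $\tau_R$ are the diagonal elements of the lifetime matrix, averaged over the packets' spectra. The remainder $\varepsilon$, given in Eq.~(\ref{eps}), does not depend on the barrier and, for given packet shapes, decays faster than any power of $\tau$. Neither term grows with the number of packets, and no resonance approximation is made. We also prove that the first term is optimal for every ratio $\tau_L/\tau_R$.

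Two ideas in the proof are borrowed. Describing the content of a scatterer through its incoming and outgoing signals is standard in Lax-Phillips theory \cite{LP}. Splitting a delay at its midpoint is familiar from control theory, where the $L^1$ norm of an impulse response is bounded by twice the sum of its Hankel singular values \cite{GCP}.

Section~\ref{state} describes the incident state, and Sect.~\ref{barrier} the barrier. In Sect.~\ref{mech} we estimate the overlap of two transmitted components, and in Sect.~\ref{cat} we deduce Eq.~(\ref{main}). Section~\ref{res} shows that resonance tunnelling saturates our bounds. We conclude in Sect.~\ref{concl}.

\section{A multi-component incident state}\label{state}

Let a particle of mass $\mu$, with $E=p^2/2\mu$ and $v=p/\mu$ ($\hbar=1$), be incident from the left on a barrier occupying $0\le x\le d$. Its state is built from $N$ wave packets,
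\begin{equation}
\psi_n(x,t)=\int \frac{a_n(E)}{\sqrt{2\pi v}}\,e^{ipx-iE(t-t_n)}dE,
\qquad t_{n+1}-t_n\ge\tau .
\end{equation}
Each $a_n$ is infinitely differentiable, has compact support in $E>0$, and obeys $\int|a_n|^2dE=1$. The Gaussians of \cite{S} are included once their far wings are smoothly cut off. The shapes and the spacings need not be equal.

For a function $f(E)$ we write $f(t)=(2\pi)^{-1/2}\int f(E)e^{-iEt}dE$, so that norms and scalar products can be evaluated in either variable. The $n$-th packet is represented by $f_n(E)=a_n(E)e^{iEt_n}$. We measure the packets' tails by
\begin{equation}\label{eps}
\eta(s)=\max_n\Big[\int_{|t-t_n|>s}|f_n(t)|^2dt\Big]^{1/2},
\qquad
\varepsilon=\frac4\tau\int_{\tau/4}^\infty\eta(s)\,ds .
\end{equation}
Since the $a_n$ are smooth, $\eta$ and $\varepsilon$ decay faster than any power of $s$ and $\tau$, respectively. For copies of one packet they are independent of $N$.

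The incident density operator is $K^{-1}\sum_{mn}\rho_{mn}|\psi_m\ra\la\psi_n|$, where $\rho$ is a non-negative matrix of unit trace, and $K>0$ is a normalisation constant. A pure cat state has $\rho_{mn}=c_mc_n^*$. If $T(E)$ is the transmission amplitude, the initial and final overlap matrices are \cite{S}
\begin{equation}
I_{nm}=\int f_n^*f_m\,dE,\qquad T_{nm}=\int|T|^2f_n^*f_m\,dE ,
\end{equation}
and we have
\begin{equation}\label{PT}
K=\sum_{mn}\rho_{mn}I_{nm},\qquad
P^T=K^{-1}\sum_{mn}\rho_{mn}T_{nm},\qquad
P^T_{ind}=\sum_n\rho_{nn}T_{nn}.
\end{equation}
The diagonal terms cancel in the difference of the two probabilities, leaving
\begin{equation}\label{dP}
K\,\delta P^T=\sum_{m\ne n}\rho_{mn}G_{nm},
\qquad G_{nm}\equiv T_{nm}-P^T_{ind}I_{nm}.
\end{equation}

\section{An arbitrary barrier}\label{barrier}

The potential $V$ is a real integrable function on $[0,d]$, to which finitely many $\delta$-functions may be added. We require only that
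\begin{equation}\label{pos}
U[\phi]\equiv\int_0^d\big(|\phi'|^2+2\mu V|\phi|^2\big)dx\ge0
\end{equation}
for all $\phi$ with a square integrable derivative. Every $V\ge0$ qualifies.

A stationary solution has the form $\phi=A_1e^{ipx}+B_1e^{-ipx}$ for $x<0$, and $\phi=A_2e^{-ip(x-d)}+B_2e^{ip(x-d)}$ for $x>d$. The scattering matrix, referred to the barrier's edges, is defined by
\begin{equation}
B=SA,\qquad S=\begin{pmatrix}R_L&T\\T&R_R\end{pmatrix}.
\end{equation}
For $E>0$ it is unitary and symmetric, and $T\neq0$.

We recall why $S$ is causal. Multiplying the Schr\"odinger equation by $\phi^*$ and integrating across the barrier gives, for any complex $p\ne0$,
\begin{equation}\label{green}
ip\,(A+B)^\dagger(B-A)=U-p^2M,\qquad M\equiv\int_0^d|\phi|^2dx .
\end{equation}
We divide by $ip$ and take the real part, to obtain
\begin{equation}\label{flux}
|A|^2-|B|^2=\im p\,\big(U/|p|^2+M\big).
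\end{equation}
For $\im p\ge0$ this yields $|B|\le|A|$. In particular, $A=0$ implies $\phi=0$, so $S$ has no poles there. Thus, $S(E)$ is analytic for $\im E>0$, and its norm does not exceed $1$.

Smith's lifetime matrix is $Q=-iS^\dagger\partial_ES$. Expanding Eq.~(\ref{flux}) to first order in $\im E$ near a positive energy, we find $A^\dagger QA=(U/p^2+M)/2v$, so that $Q$ is positive definite. With Eq.~(\ref{green}) this reproduces Winful's relations \cite{Winful},
\begin{equation}\label{dwell}
Q_{11}=\frac{M_L}{v}-\frac{\im R_L}{2E},\qquad
Q_{22}=\frac{M_R}{v}-\frac{\im R_R}{2E}.
\end{equation}
Here $M_{L,R}$ are the values of $M$ for a wave of unit amplitude incident from the left or from the right, and $M_{L,R}/v$ are the usual dwell times.

The times which appear in Eq.~(\ref{main}) are
\begin{equation}\label{times}
\tau_L=\int g\,Q_{11}dE,\qquad \tau_R=\int g\,Q_{22}dE,\qquad
g(E)\equiv\sum_n\rho_{nn}|a_n(E)|^2 .
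\end{equation}
They refer to packets sent one at a time, and do not depend on the $t_n$. Unitarity gives $\det S=-T/T^*$, whence $\tr Q=2\partial_E\arg T$. The mean phase time for transmission is, therefore,
\begin{equation}\label{ph}
\tau_{ph}\equiv\int g\,\partial_E\arg T\,dE=(\tau_L+\tau_R)/2 .
\end{equation}

\section{The interference mechanism}\label{mech}

Next we show that two transmitted components can overlap only to the extent that the barrier stores something at every moment between their arrivals. To treat both sides of the barrier at once, we use signals $F$ which are $2\times2$ matrices, with the scalar product $\la F'|F\ra=\int\tr(F'^\dagger F)dE$. Products such as $SF$ and $FS$ are taken at each energy.

Let $\Theta_s$ be the projector which multiplies $F(t)$ by $1$ for $t<s$, and by $0$ otherwise. By the Paley-Wiener theorem, multiplication by a function bounded and analytic in the upper half plane takes a signal vanishing for $t<s$ into another such signal. Hence $\Theta_s(SF)=\Theta_s(S\,\Theta_sF)$, and similarly for $FS$. Since the norm of $S$ is at most $1$,
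\begin{equation}\label{causal}
\|\Theta_s(SF)\|\le\|\Theta_sF\|,\qquad
\|\Theta_s(FS)\|\le\|\Theta_sF\| .
\end{equation}
By the first of these inequalities, the form
\begin{equation}\label{form}
\mathcal N_s(F',F)=\la F'|\Theta_sF\ra-\la SF'|\Theta_s(SF)\ra
\end{equation}
is non-negative, and so obeys the Cauchy-Schwarz inequality. The number $\mathcal N_s(F,F)$ is the amount of signal which has entered the barrier by the time $s$, less the amount which has left it.

If $F(E)$ is smooth and has compact support in $E>0$, then $\|SF\|=\|F\|$, and both signals decay rapidly in time. Integrating by parts, and noting that $t$ acts on $F(E)$ as $-i\partial_E$, we get
\begin{equation}\label{sum}
\int\mathcal N_s(F,F)\,ds=\la SF|t|SF\ra-\la F|t|F\ra=\int\tr(F^\dagger QF)\,dE .
\end{equation}

We now introduce the constant matrix
\begin{equation}
D=\begin{pmatrix}1-\alpha&0\\0&-\alpha\end{pmatrix},\qquad
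\alpha=\frac{\tau_L}{\tau_L+\tau_R},\qquad \kappa\equiv\tr D^2\le1 .
\end{equation}
Since $|R_L|^2=|R_R|^2=1-|T|^2$, the transmission coefficient can be read off from a trace,
\begin{equation}\label{trace}
\tr(S^\dagger DSD)=\kappa(1-|T|^2)-2\alpha(1-\alpha)|T|^2=\kappa-|T|^2 .
\end{equation}
With each packet we associate three auxiliary signals, all of norm $\sqrt\kappa\le1$,
\begin{equation}
F_n=f_nD,\qquad H_n=S^\dagger F_n,\qquad Z_n=H_nS .
\end{equation}
They satisfy $SH_n=F_n$ and $SZ_n=F_nS$. From Eq.~(\ref{trace}),
\begin{equation}\label{ZF}
\la Z_n|F_m\ra=\kappa I_{nm}-T_{nm}.
\end{equation}

The signal $F_n$ enters the barrier near $t_n$, while $H_n$ leaves it near $t_n$. The corresponding stored amounts are
\begin{equation}
q_n^+(s)=\mathcal N_s(F_n,F_n),\qquad q_n^-(s)=\mathcal N_s(H_n,H_n),\qquad 0\le q_n^\pm\le1 .
\end{equation}
By Eq.~(\ref{sum}), their integrals over $s$ are $\int|a_n|^2\tr(D^2Q)dE$ and $\int|a_n|^2\tr(D^2SQS^\dagger)dE$. Because $S$ is symmetric, $SQS^\dagger=-i(\partial_ES)S^\dagger$ is the transpose of $Q$, and the two integrals are equal. Thus,
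\begin{equation}\label{budget}
\sum_n\rho_{nn}\int q_n^\pm(s)\,ds=(1-\alpha)^2\tau_L+\alpha^2\tau_R=\tau_* .
\end{equation}
Our choice of $\alpha$ is the one which minimises this sum.

Take $m<n$ and any $s$ between $t_m$ and $t_n$, and put $\eta_1=\eta(s-t_m)$, $\eta_2=\eta(t_n-s)$. From the definition (\ref{form}),
\begin{equation}\label{split}
\la Z_n|F_m\ra=\mathcal N_s(Z_n,F_m)+\la Z_n|(1-\Theta_s)F_m\ra+\la\Theta_s(F_nS)|SF_m\ra .
\end{equation}
The modulus of the second term is at most $\eta_1$. That of the third is at most $\eta_2$, by the second of Eqs.~(\ref{causal}). The same inequality gives
\begin{equation}
\mathcal N_s(Z_n,Z_n)\le\|\Theta_s(H_nS)\|^2\le\|\Theta_sH_n\|^2
=q_n^-(s)+\|\Theta_sF_n\|^2\le q_n^-(s)+\eta_2^2 .
\end{equation}
By the Cauchy-Schwarz inequality and $q_m^+\le1$, the modulus of the first term in Eq.~(\ref{split}) is then at most $(q_m^+q_n^-)^{1/2}+\eta_2$.

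Finally, splitting the time integral for $I_{nm}$ at $t=s$ shows that
\begin{equation}\label{I}
|I_{nm}|\le\eta_1+\eta_2 .
\end{equation}
By Eq.~(\ref{ZF}), $G_{nm}=-\la Z_n|F_m\ra+(\kappa-P^T_{ind})I_{nm}$, where $|\kappa-P^T_{ind}|\le1$. Collecting the estimates, we arrive at
\begin{equation}\label{key}
|G_{nm}|\le\sqrt{q_m^+(s)\,q_n^-(s)}+2\eta(s-t_m)+3\eta(t_n-s),
\qquad t_m\le s\le t_n .
\end{equation}

\section{Transmission of pure and mixed cat states}\label{cat}

The moment $s$ in Eq.~(\ref{key}) may be chosen differently for each pair of packets. Let $J_{mn}$, $m<n$, be the interval of length $\tau/2$ centred at $(t_m+t_n)/2$. It lies inside $[t_m+\tau/4,\,t_n-\tau/4]$. Intervals with the same $m$ do not overlap, since their centres are at least $\tau/2$ apart, and neither do intervals with the same $n$. For the integrals
\begin{equation}
e_{mn}\equiv\int_{J_{mn}}\eta(s-t_m)ds=\int_{J_{mn}}\eta(t_n-s)ds
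\end{equation}
this implies
\begin{equation}\label{tails}
\sum_{m<n}(\rho_{mm}+\rho_{nn})e_{mn}\le2\int_{\tau/4}^\infty\eta(s)ds=\tau\varepsilon/2 .
\end{equation}

We average Eq.~(\ref{key}) over $J_{mn}$ and insert the result into Eq.~(\ref{dP}). Using $|\rho_{mn}|\le\sqrt{\rho_{mm}\rho_{nn}}$, and bounding geometric means by arithmetic ones, we find
\begin{equation}\label{total}
K|\delta P^T|\le\frac2\tau\sum_{m<n}\Big\{\int_{J_{mn}}\big[\rho_{mm}q_m^++\rho_{nn}q_n^-\big]ds
+5(\rho_{mm}+\rho_{nn})e_{mn}\Big\}
\le\frac{4\tau_*}{\tau}+5\varepsilon .
\end{equation}
The last step follows from Eqs.~(\ref{budget}) and (\ref{tails}), since each non-negative function $q_n^\pm$ is integrated over non-overlapping intervals. The same averaging, applied to Eq.~(\ref{I}), gives
\begin{equation}\label{K}
|K-1|\le2\varepsilon .
\end{equation}
As $|\delta P^T|\le1$, we have $|\delta P^T|\le K|\delta P^T|+2\varepsilon$. This proves Eq.~(\ref{main}).

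Since $\tau_*\le\tau_{ph}/2$ and $\tau_*\le\tau_{L,R}$, a measured change of the tunnelling probability implies
\begin{equation}\label{lower}
\tau_{ph}\ge\frac\tau2\big(|\delta P^T|-7\varepsilon\big),
\qquad
\tau_{L,R}\ge\frac\tau4\big(|\delta P^T|-7\varepsilon\big).
\end{equation}
By Eq.~(\ref{dwell}), the second bound also holds for the mean dwell times, provided $\int(g/2E)dE$ is subtracted from its right hand side. Note that particles sent from the left set a lower bound on the delay of those sent from the right.

A second result concerns the simplest cat state, $\psi_1+e^{i\theta}\psi_2$, made of two copies of one packet with $t_1=0$ and $t_2=\tau$. Now $K\delta P^T=\re[e^{-i\theta}G(\tau)]$, where
\begin{equation}\label{G}
G(\tau)=\int g(E)\big[|T(E)|^2-P^T_{ind}\big]e^{-iE\tau}dE ,
\end{equation}
so that $|G(\tau)|$ is the envelope of the fringes in $K\delta P^T$. We have $q_2^-(s)=q_1^-(s-\tau)$, and Eq.~(\ref{key}) with $s=\tau/2$ yields
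\begin{equation}
|G(\tau)|\le[q_1^+(\tau/2)+q_1^-(-\tau/2)]/2+5\eta(\tau/2).
\end{equation}
Integrating over the delay from any $\tau_0\ge0$, we obtain
\begin{equation}\label{area}
\int_{\tau_0}^\infty|G(\tau)|\,d\tau\le2\tau_*+10\int_{\tau_0/2}^\infty\eta(s)\,ds .
\end{equation}
Apart from the tails, the area under the envelope is at most $2\tau_*\le\tau_{ph}$, however many resonances contribute to the pattern.

Equation (\ref{area}) also applies to the problem studied in \cite{SB}. Two identical bosons or fermions, prepared in $\psi_1$ and $\psi_2$, are both transmitted with the probability $[(P^T_{ind})^2\pm|T_{21}|^2]/(1\pm|I_{21}|^2)$. Once $I_{21}$ is negligible, the exchange correction is $\pm|G(\tau)|^2$, and Eq.~(\ref{area}) limits the integral of the square root of its magnitude.

\section{Resonance tunnelling}\label{res}

It remains to show that the bounds cannot be improved. Take $N$ copies of an arbitrary packet, with $t_n=n\tau$, $c_n=N^{-1/2}e^{-iE_0n\tau}$, and $\tau$ so large that $\varepsilon<1/2$. The spectrum of this state is $g(E)$ times the Fej\'er kernel $N^{-1}|\sum_ne^{i(E-E_0)n\tau}|^2$. As $N\to\infty$ it concentrates on the lines $E_j=E_0+2\pi j/\tau$, and for any barrier
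\begin{equation}\label{comb}
K\to K_\infty=\sum_jg_j,\qquad
P^T\to K_\infty^{-1}\sum_jg_j|T(E_j)|^2,\qquad
g_j\equiv\frac{2\pi}{\tau}g(E_j).
\end{equation}
By Eq.~(\ref{K}), $|K_\infty-1|\le2\varepsilon$. Among the lines with $g_j>0$ we select any $r\ge1$. We call their energies $\lambda_1^0<\dots<\lambda_r^0$, and the sum of their weights $\nu$. We also fix a number $0<\xi<1$. Our aim is to build a barrier with a narrow resonance on each selected line, and no other resonances in the packet's energy range.

We use the following result of inverse spectral theory \cite{PT}. For the operator $-d^2/dx^2+W$ on $[0,1]$, the map from a real $W\in L^2$, symmetric about the midpoint, to its Dirichlet eigenvalues is a real analytic isomorphism onto the set of strictly increasing sequences $n^2\pi^2+\mathrm{const}+\ell_n$ with $\sum_n\ell_n^2<\infty$.

Choose $d$ so small that $\pi^2/2\mu d^2$ lies above the packet's energy range. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ vary in a small closed ball centred at $\lambda^0$. After rescaling, the above result provides a symmetric potential $W_\lambda$ on $[0,d]$, continuous in $\lambda$, whose Dirichlet levels are $\lambda_1,\dots,\lambda_r$ and $n^2\pi^2/2\mu d^2$, $n>r$. The $W_\lambda$ are bounded in $L^2$, so adding one sufficiently large constant makes them all satisfy Eq.~(\ref{pos}). We shift the packet's energies and $E_0$ by the same constant, which changes neither $\eta$ nor the $g_j$, and keep the notations. The barrier is
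\begin{equation}\label{V}
V(x)=W_\lambda(x)+\frac{u_L\delta(x)+u_R\delta(x-d)}{2\mu},
\qquad u_L=u\sqrt{1-\xi},\quad u_R=u\sqrt\xi ,
\end{equation}
and we will let $u\to\infty$.

Let $y_1$ and $y_2$ solve the Schr\"odinger equation for $W_\lambda$, with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. Put $b=y_2(d)$, $c=y_1(d)$, and $h=y_1'(d)$. The symmetry of $W_\lambda$ gives $y_2'(d)=c$, so that $c^2-bh=1$. The zeros of $b(E)$ are the Dirichlet levels, and they are simple. Inside the barrier, the waves incident from the left and from the right are
\begin{equation}\label{inside}
\phi_L=T[y_1(d-x)+(u_R-ip)y_2(d-x)],\qquad
\phi_R=T[y_1(x)+(u_L-ip)y_2(x)] .
\end{equation}
Matching them to the incident waves yields the exact amplitude
\begin{equation}\label{T}
T=\frac{2p}{pY+iX},\qquad
X=(u_Lu_R-p^2)b+(u_L+u_R)c+h,\qquad
Y=(u_L+u_R)b+2c .
\end{equation}

First we place the resonances. We have $X/u_Lu_R=b+O(1/u)$, and likewise for the energy derivatives, uniformly in $\lambda$ and across the packet's energy range. For large $u$, therefore, $X$ has exactly $r$ zeros in this range. They form a vector $z(\lambda)=\lambda+O(1/u)$, continuous in $\lambda$. The map $\lambda\mapsto\lambda^0+\lambda-z(\lambda)$ sends the ball into itself and, by Brouwer's theorem, has a fixed point. For each large $u$ we choose this $\lambda=\lambda^0+O(1/u)$, so that $X$ vanishes exactly on the selected lines.

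Next we evaluate the transmission. On a selected line $X=0$ gives $b=-(u_L+u_R)c/u_Lu_R+O(u^{-2})$. Hence $c^2\to1$, $Y=-c(u_L^2+u_R^2)/u_Lu_R+O(1/u)$, and
\begin{equation}\label{peak}
|T(\lambda_j^0)|^2=4/Y^2\to4\xi(1-\xi).
\end{equation}
At any other fixed energy in the range, $|X|$ grows as $u^2$ while $Y=O(u)$, so that $T=O(u^{-2})$. By dominated convergence, $P^T_{ind}\to0$.

Finally, we evaluate the times. The continuous phase $\arg T$ increases with $E$, because $Q>0$. It is a multiple of $\pi$ only on the selected lines, and at any other energy it tends to $\pi/2$ modulo $\pi$. It tends, therefore, to a staircase with a step of height $\pi$ on each selected line, and Eq.~(\ref{ph}) gives
\begin{equation}
\tau_L+\tau_R\to2\pi\sum_{j=1}^rg(\lambda_j^0)=\nu\tau .
\end{equation}
Away from the selected lines, $1+R_L=\phi_L(0)$ and $1+R_R=\phi_R(d)$ are $O(1/u)$. The bounded terms $\im R_{L,R}/2E$ in Eq.~(\ref{dwell}) thus drop out of the averages (\ref{times}). By Eq.~(\ref{inside}), $M_L/M_R\to u_R^2/u_L^2=\xi/(1-\xi)$, uniformly in energy.

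Taking first $N\to\infty$, and then $u\to\infty$, we find
\begin{equation}\label{sharp}
\frac{\tau_L}{\tau}\to\nu\xi,\qquad
\frac{\tau_R}{\tau}\to\nu(1-\xi),\qquad
\delta P^T\to\frac{4\nu\xi(1-\xi)}{K_\infty}=\frac1{K_\infty}\lim\frac{4\tau_*}{\tau}.
\end{equation}
The first term of Eq.~(\ref{main}) is attained to within the factor $1/K_\infty=1+O(\varepsilon)$. As $\tau$ grows, $\varepsilon\to0$ and the individual weights $g_j$ tend to zero, so $\nu$ can be made to approach any number in $(0,1]$. For well separated packets, Eq.~(\ref{main}) is thus optimal at every pair of positive values of $\tau_L/\tau$ and $\tau_R/\tau$ whose sum does not exceed $1$.

The constants $1/2$ and $1/4$ in Eq.~(\ref{lower}) are optimal as well, as is seen by taking $\xi=1/2$, and $\xi\to0$ or $1$, respectively. For example, suppose that a barrier stops single packets, yet is transparent to their well separated superposition. Then its mean phase time is at least $\tau/2$, and the case $\xi=1/2$, $\nu\to1$ shows that no more is needed.

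The same barriers, with $r=1$, saturate Eq.~(\ref{area}). Inverting the Fourier transform (\ref{G}) at the resonance energy, we obtain
\begin{equation}
\int_0^\infty|G(\tau')|d\tau'\ge\pi g(\lambda_1^0)\big[|T(\lambda_1^0)|^2-P^T_{ind}\big]
\to4\pi g(\lambda_1^0)\xi(1-\xi)=\lim2\tau_* .
\end{equation}
Since $|G|\le2P^T_{ind}\to0$, the delays below any fixed $\tau_0$ contribute nothing in this limit. We may choose $\tau_0$ so large that the last term in Eq.~(\ref{area}) is as small as we wish. The coefficient of $\tau_*$ in Eq.~(\ref{area}) cannot, therefore, be reduced.

\section{Conclusions and discussion}\label{concl}

We have turned the qualitative test proposed in \cite{S} into a sharp inequality. Whatever the barrier's shape, and however many components the cat state has, their pile up changes the tunnelling probability by at most $4\tau_*/\tau\le2\tau_{ph}/\tau$, apart from the contribution of the packets' tails. With two components, the area under the envelope of the fringes is at most $2\tau_*$, with a similar correction. Counting transmitted particles thus gives lower bounds on the phase and dwell times, with no clock in the barrier and no model of the potential. Narrow resonances are the extreme case.

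The inequality has no converse. A stretch of free motion included in the scatterer adds to $\tau_{ph}$, and leaves $\delta P^T$ unchanged. The absence of pile up, found in \cite{S} for a rectangular barrier, is compatible with a short delay, but cannot by itself establish one.

Sections~\ref{mech} and \ref{cat} use only that $S$ is an analytic contraction in the upper half plane, and is smooth, unitary and symmetric across the packets' spectrum. Equations (\ref{main}) and (\ref{area}) hold, therefore, for any two-port with these properties, whatever the dispersion law. Absorbing and time-dependent barriers are not covered. We have also not found the best constant in Eq.~(\ref{main}) for a fixed $N$, or the best bound for an asymmetric barrier with $\tau_L+\tau_R>\tau$.

\begin{thebibliography}{99}
\bibitem{SB} D. Sokolovski and L. M. Baskin, Phys. Rev. A {\bf 90}, 024101 (2014).
\bibitem{SSB} D. Sokolovski, J. Siewert, and L. M. Baskin, {\it Symmetry-assisted resonance transmission of identical particles}, arXiv:1502.05325.
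\bibitem{HLB} F. Hassler, G. B. Lesovik, and G. Blatter, {\it Effects of exchange symmetry on full counting statistics}, arXiv:cond-mat/0612693.
\bibitem{S} D. Sokolovski, {\it Interference effects in tunnelling of ``cat'' wave packet states}, arXiv:1502.07517.
\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{KK} G. Kishi and T. Kida, {\it Energy theory of sensitivity in LCR networks}, IEEE Trans. Circuit Theory {\bf 14}, 380 (1967).
\bibitem{HW} J. Harrison and N. Weste, {\it Energy storage and Gramians of ladder filter realisations}, Proc. IEEE ISCAS 2001, Vol. 1, p. 29.
\bibitem{Han} M. Han, {\it Physical Transport, Information and Resource Limits}, arXiv:2612.15710, Chap. 1.
\bibitem{Smith} F. T. Smith, Phys. Rev. {\bf 118}, 349 (1960).
\bibitem{LP} P. D. Lax and R. S. Phillips, {\it Scattering Theory} (Academic Press, 1967).
\bibitem{GCP} K. Glover, R. F. Curtain, and J. R. Partington, SIAM J. Control Optim. {\bf 26}, 863 (1988).
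\bibitem{Winful} H. G. Winful, Phys. Rev. Lett. {\bf 91}, 260401 (2003).
\bibitem{PT} J. P\"oschel and E. Trubowitz, {\it Inverse Spectral Theory} (Academic Press, 1987), Chaps. 3 and 6.
\end{thebibliography}

\end{document}
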